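\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathbf{M}}
\newcommand{\fS}{\mathbf{S}}
\newcommand{\fV}{\mathbf{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\rat}{\mathrm{rat}}

\title[Automatic weights of any density]{Pointwise polynomial ergodic theorems\\ for automatic weights of any density}
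\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study polynomial ergodic averages weighted by an automatic sequence $a$ and normalised by $\sum_{n<N}|a(n)|$, so that the support of $a$ may have density zero. If this sum is not polylogarithmic in $N$, then the maximal inequality holds in $L^r$ for all $r>1$, and the rational Kronecker factor is characteristic for pointwise convergence. This determines which automatic sequences are good weights for the pointwise polynomial ergodic theorem, and extends Bourgain's theorem to integers with missing digits. The growth condition is necessary for non-negative weights, and the result fails for $r=1$ even for linear averages.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $a(n)$ is a good weight for an ergodic theorem if the theorem remains true when the factor $a(n)$ is inserted into the averages. The first examples, the linear phases, were found by Wiener and Wintner \cite{WW}. We are interested in weights for Bourgain's theorem \cite{Bou}, by which the averages of $T^{p(n)}f$ converge a.e.\ for every measure-preserving system $(X,\mu,T)$ and every $f\in L^r(\mu)$, $r>1$. Here and throughout, $p\in\ZZ[x]$ is a nonconstant polynomial with $p(\NN_0)\subset\NN_0$.

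Eisner and Konieczny \cite{EK} considered the averages
\begin{equation}\label{eq:dense}
\frac1N\sum_{n<N}a(n)T^{p(n)}f
\end{equation}
for automatic sequences $a\colon\NN_0\to\CC$. They proved mean convergence to $0$ when $T$ is totally ergodic and $\int f\,d\mu=0$. They proved a.e.\ convergence in two cases: when $p$ is linear and $a$ is totally balanced (has mean zero along every arithmetic progression), and when $a$ is invertible. Later Byszewski, Konieczny and M\"ullner \cite{BKM} decomposed every automatic sequence into a structured part and a part with polynomially small Gowers norms. In combination with Bourgain's theorem, this gives a way to treat \eqref{eq:dense} for general $a$.

Many automatic sequences are supported on a set of density zero. For these, \eqref{eq:dense} tends to $0$ for trivial reasons, and the whole sequence counts as uniform in \cite{BKM}. The averages which carry information in all cases are
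\begin{equation}\label{eq:sparse}
\cA_Nf=\frac1{S(N)}\sum_{n<N}a(n)T^{p(n)}f,\qquad S(N)=\sum_{n<N}|a(n)|,
\end{equation}
where $\cA_N=0$ if $S(N)=0$. The basic example is the indicator function of an \emph{integer Cantor set}, the set of integers whose base $k$ digits lie in a given set $\cD$ with $0\in\cD$ and $|\cD|\ge2$. Burgin, Fragkos, Lacey, Mena and Reguera \cite{BFLMR} proved the polynomial mean ergodic theorem along such sets and, following Kra and Shalom \cite{KS}, asked about pointwise convergence. Brokering Pinilla, Iosevich and Krause \cite{BIK} recently proved it for $p(n)=n$ and $f\in L^2$. On the side of exponential sums, Mauduit \cite{Mau} studied linear phases along general automatic sets, and Green \cite{Gre} proved a Weyl inequality for powers of integers with two permitted digits.

\medskip

Our main result treats \eqref{eq:sparse} for general automatic sequences, all polynomials and all $r>1$. Borrowing a term from \cite{BK}, we call $a$ \emph{arid} if $S(N)=O((\log N)^C)$ for some $C$. We write $f_\rat$ for the conditional expectation of $f$ on the rational Kronecker factor, which is generated by the sets invariant under some power of $T$. If $T$ is totally ergodic, then $f_\rat=\int f\,d\mu$.

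\begin{alphatheorem}\label{thm:A}
Let $a\colon\NN_0\to\CC$ be an automatic sequence which is not arid, and let $1<r<\infty$. For any measure-preserving system $(X,\mu,T)$ and any $f\in L^r(\mu)$,
\begin{enumerate}
\item[(i)] $\big\|\sup_N|\cA_Nf|\big\|_r\le C_{a,p,r}\|f\|_r$;
\item[(ii)] $\cA_N(f-f_\rat)\to0$ a.e.\ as $N\to\infty$.
\end{enumerate}
\end{alphatheorem}

An automatic sequence need not have a mean value, so $\cA_Nf$ can diverge for periodic $f$. There is no other obstruction, and this one disappears along a geometric progression.

\begin{alphatheorem}\label{thm:B}
Let $a$ and $r$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item[(i)] The averages $\cA_Nf$ converge a.e.\ for all systems and all $f\in L^r(\mu)$ if and only if $S(N)^{-1}\sum_{n<N}a(n)e(p(n)\xi)$ converges for every $\xi\in\QQ$. With $N$ in place of $S(N)$, the same equivalence holds for every automatic sequence.
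\item[(ii)] There is an integer $K\ge2$, depending only on $a$, such that $\cA_{K^L}f$ converges a.e.\ as $L\to\infty$ for all systems and all $f\in L^r(\mu)$.
\end{enumerate}
\end{alphatheorem}

\begin{remark*}
Since $S(N)\ll N$, Theorem \ref{thm:A} upgrades the mean convergence theorem of \cite{EK} to a pointwise one. With the normalisation $1/N$, the condition in Theorem \ref{thm:B}(i) holds for totally balanced sequences and for invertible ones (which are periodic plus totally balanced). So we recover both pointwise theorems of \cite{EK}, as well as the polynomial theorem for totally balanced sequences left open there. For linear $p$, convergence of \eqref{eq:dense} extends to $L^1$ by the classical maximal inequality.
\end{remark*}

\begin{remark*}
Integer Cantor sets satisfy the condition in Theorem \ref{thm:B}(i), so Bourgain's theorem holds along them for all $r>1$. Indeed, by periodicity it is enough to average $e(n\xi)$, $\xi\in\QQ$. If $k^j\xi\cD\subset\ZZ$ for some $j$, then $e(n\xi)$ is periodic along the increasing enumeration of the set. Otherwise its averages over successive blocks of $|\cD|^l$ elements have modulus $\prod_{j<l}|\EE_{x\in\cD}e(xk^j\xi)|$, which tends to $0$ as $l\to\infty$.
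\end{remark*}

Neither hypothesis of Theorem \ref{thm:A} can be dropped. For $a=1$ and $p(n)=n^d$, $d\ge2$, failure in $L^1$ is due to Buczolich and Mauldin \cite{BM} and LaVictoire \cite{LaV}. In our setting it occurs already in degree one.

\begin{alphatheorem}\label{thm:C}\mbox{}
\begin{enumerate}
\item[(i)] If $a\ge0$ is automatic, arid and not identically zero, then for every $p$ there is an irrational $\theta$ such that $S(N)^{-1}\sum_{n<N}a(n)e(p(n)\theta)\not\to0$. Thus Theorem \ref{thm:A}(ii) fails for a character of an irrational rotation.
\item[(ii)] Let $a$ be the indicator function of the integers with base $4$ digits $0$ and $1$, and let $p(n)=n$. In every invertible ergodic system on a non-atomic standard probability space, there is $f\in L^1(\mu)$ with $\sup_L|\cA_{4^L}f|=\infty$ on a set of positive measure.
\end{enumerate}
\end{alphatheorem}

We do not classify the pairs $(a,p)$ which are good in $L^1$. In particular, we leave undecided the case of the Thue--Morse sequence with $p(n)=n^2$.

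\subsection*{Notation}
We write $[N]=\{0,\dots,N-1\}$ and $e(\theta)=\exp(2\pi i\theta)$. For real $\theta$, $\|\theta\|$ is the distance to the nearest integer. The symbol $\EE$ denotes an average or an expectation. The constants $c,C>0$ and those implicit in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $a$, $p$ and the Lebesgue exponents. We put $d=\deg p$.

\section{Definitions}\label{sec:def}

\subsection*{Automatic sequences}
A $k$-automatic sequence is given by a finite set of states, an initial state $s_0$, a transition function $\delta$ and an output function $\tau$; see \cite{AS}. We read digits starting from the most significant one and assume, as we may, that $\delta(s_0,0)=s_0$. For $n<k^L$, let $\delta_L(s,n)$ be the state reached from $s$ on reading the $L$-digit expansion of $n$. Thus $a(n)=\tau(\delta_L(s_0,n))$. We write $\cN_s$ for the set of integers which lead from $s_0$ to $s$.

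Let $M_{st}$ be the number of digits leading from $s$ to $t$. A \emph{component} is a strongly connected component of the transition graph, and its \emph{radius} is the spectral radius of the corresponding block of the matrix $M$. Replace $k$ by $k^\ell$, where $\ell$ is a large multiple of the periods of all components. By the Perron--Frobenius theorem, we may then assume that
\begin{equation}\label{eq:two}
M_{st}\ge2\quad\text{whenever $s,t$ lie in the same component of radius $>1$.}
\end{equation}
Suppose that $a\neq0$. Discard the states which cannot be reached from $s_0$, and those from which no nonzero output can be reached. From now on states, paths and $M$ refer to what remains. Let $W_L(s)$ be the set of $n<k^L$ for which $\delta_L(s,n)$ has not been discarded.

Let $\lambda\ge1$ be the spectral radius of $M$, and call the components of radius $\lambda$ \emph{dominant}. Let $h+1$ be the largest number of dominant components met by one path, and put
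\[
Z_L=(L+1)^h\lambda^L,\qquad Z_L(s)=\lambda^L+\sum_{n\in W_L(s)}|\tau(\delta_L(s,n))|.
\]
For a path $\omega$, let $\nu(\omega)$ be the number of its edges which do not lie within a dominant component.

\begin{lemma}\label{lem:growth}
The sequence $a$ is arid if and only if $\lambda=1$. If $\lambda>1$, then $S(k^L)\asymp Z_L$ for large $L$, and there is $c_0>0$ such that
\begin{equation}\label{eq:growth}
\sum_\omega\exp(c_0\nu(\omega))\ll Z_L(s)\ll Z_L,
\end{equation}
where $\omega$ runs over the paths of length $L$ starting at $s$.
\end{lemma}

\begin{proof}
Let $h_s+1$ be the largest number of dominant components met by a path from $s$, so that $h_s\le h_{s_0}=h$. Give the edges counted by $\nu$ the weight $\exp(c_0)$. If $c_0$ is small, then the paths of length $l$ inside a non-dominant component have total weight $O(\lambda_1^l)$ for some $\lambda_1<\lambda$. Inside a dominant component the total is $O(\lambda^l)$. Summing over the finitely many chains of components, and over the times spent in each, bounds the sum in \eqref{eq:growth} by $O((L+1)^{h_s}\lambda^L)$. This gives $Z_L(s)\ll Z_L$, and shows that $a$ is arid if $\lambda=1$.

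If $\lambda>1$ and $h_s\ge0$, fix a path from $s$ to a nonzero output through $h_s+1$ dominant components. Insert a closed path of length $l_j$ in the $j$-th of them. By \eqref{eq:two} there are $\gg\lambda^{l_j}$ choices for it. Summing over the lengths, we obtain $\sum_n|\tau(\delta_L(s,n))|\gg L^{h_s}\lambda^L$ for large $L$. The remaining claims follow.
\end{proof}

Until Section \ref{sec:counter} we assume $\lambda>1$, unless stated otherwise. Let $B$ be the largest divisor of $k!$ coprime to $k$, and put
\[
\Psi_L(\theta)=\sum_{j<L}\sin^2(\pi Bk^j\theta).
\]
We call $\theta$ \emph{quiet} on $[J,J')$ if $\|Bk^j\theta\|<1/(2k)$ for $J\le j<J'$. In that case $\|Bk^{j+1}\theta\|=k\|Bk^j\theta\|$ for these $j$, so
\begin{equation}\label{eq:quiet}
\|Bk^J\theta\|\le k^{J-J'}.
\end{equation}
In particular, $\Psi_L(\theta)\to\infty$ unless $Bk^j\theta\in\ZZ$ for some $j$.

\subsection*{Measure-preserving systems and multipliers}
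The condition $f_\rat=0$ means that $\EE_{n<N}T^{qn}f\to0$ for all $q\in\NN$. This condition, the maximal inequality and a.e.\ convergence depend only on the law of the stationary process $(T^nf)_{n\geq 0}$. Hence we may assume that $T$ is invertible.

By a \emph{multiplier} we mean an absolutely convergent series $m(\theta)=\sum_nc_ne(n\theta)$. It acts by $mf=\sum_nc_nT^nf$, and it is \emph{positive} if all $c_n\ge0$. It is \emph{dominated} by $\sum_nc'_ne(n\theta)$ if $|c_n|\le c'_n$ for all $n$. By Calder\'on's transference principle \cite{Cal}, it suffices to prove maximal inequalities for the shift on $\ZZ$. For a sequence of multipliers $m_n$ we let
\begin{itemize}
\item $\fM_r(m_n)$ be the norm of $f\mapsto\sup_n|m_nf|$ on $\ell^r(\ZZ)$;
\item $\fS_r(m_n)$ be the norm of $f\mapsto\sup_N|\sum_{n<N}m_nf|$ on $\ell^r(\ZZ)$;
\item $\fV_r(m_n)$ be the norm of $(f_n)\mapsto(m_nf_n)$ on $\ell^r(\ZZ;\ell^2)$.
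\end{itemize}
These norms can be interpolated in $r$, and $\fV_2(m_n)=\sup_n\|m_n\|_\infty$.

\section{Outline}\label{sec:outline}

In this section we reduce Theorems \ref{thm:A} and \ref{thm:B} to three propositions, which are proved in Sections \ref{sec:exp}, \ref{sec:linear} and \ref{sec:poly} respectively. For $H\ge1$, define the minor arcs $\fm(H,L)$ as the set of $\theta\in\RR$ such that $|\theta-\xi|>Hk^{-dL}$ for all rationals $\xi$ with denominator at most $H$.

\begin{proposition}\label{prop:exp}
There is $c>0$ such that for any state $s$ and any function $\tau'$ on the states with $|\tau'|\le1$,
\begin{equation}\label{eq:linexp}
\Big|\sum_{n\in W_L(s)}\tau'(\delta_L(s,n))e(n\theta)\Big|\ll Z_L(s)\exp(-c\Psi_L(\theta)).
\end{equation}
If $d\ge2$, then uniformly in $x\in\ZZ$ and $\theta\in\fm(H,L)$,
\begin{equation}\label{eq:weyl}
\Big|\sum_{n\in W_L(s)}\tau'(\delta_L(s,n))e(p(x+n)\theta)\Big|\ll Z_LH^{-c}.
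\end{equation}
\end{proposition}

The bound \eqref{eq:weyl} is false in general for $d=1$, since the sum can be large whenever $\theta$ has few nonzero digits. For this reason the circle method is used only for $d\ge2$, and the linear case is treated with martingales.

\begin{proposition}\label{prop:linear}
For $1<r\le2$ we have $\fM_r\big(Z_L^{-1}\sum_{n<k^L}|a(n)|e(n\theta)\big)<\infty$.
\end{proposition}

\begin{proposition}\label{prop:poly}
Let $d\ge2$, $u\in\NN$ and $m_L(\theta)=Z_L^{-1}\sum_{n<uk^L}a(n)e(p(n)\theta)$. Then $\fM_r(m_L)<\infty$ for $1<r\le2$. Moreover, $m_Lf\to0$ a.e.\ for every $f\in L^2(\mu)$ with $f_\rat=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Propositions \ref{prop:exp}--\ref{prop:poly}]
If $d=1$, we may take $p(n)=n$ after replacing $T$ by a power. Part (i) follows from Propositions \ref{prop:linear} and \ref{prop:poly} applied to $|a|$, because $S(N)\gg Z_L$ whenever $k^{L-1}\le N\le k^L$ and $S(N)>0$. For $r>2$ we interpolate with the trivial bound in $L^\infty$. By (i), it suffices to prove (ii) for bounded $f$ with $f_\rat=0$.

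Let $d\ge2$ and fix $l\in\NN$. Every large $N$ lies in an interval $[uk^L,(u+1)k^L)$ with $k^l\le u<k^{l+1}$. The sum of $|a|$ over this interval is $O(Z_L)=O(\lambda^{-l}S(N))$. Applying Proposition \ref{prop:poly} to these finitely many $u$, we get $\limsup_N|\cA_Nf|\ll\lambda^{-l}\|f\|_\infty$ a.e. Now let $l\to\infty$.

Let $p(n)=n$ and again fix $l$. Put $g_s=\sum_{n\in W_l(s)}\tau(\delta_l(s,n))T^nf$ and $N'=\lfloor N/k^l\rfloor$. Then
\[
\sum_{n<N}a(n)T^nf=\sum_s\sum_{x\in\cN_s\cap[N']}T^{k^lx}g_s+O(k^l\|f\|_\infty).
\]
Let $Y_s=|\cN_s\cap[N']|$. For large $N$ we have $Y_s\lambda^l\ll S(N)$ by Lemma \ref{lem:growth}, and clearly $Y_s(Z_l(s)-\lambda^l)\le S(N)$. Hence $Y_s/S(N)\ll1/Z_l(s)$. The states for which $1_{\cN_s}$ is arid contribute $o(S(N))$. For the others we apply (i) to the automatic sequence $1_{\cN_s}$ and the transformation $T^{k^l}$. This gives
\[
\big\|\limsup_N|\cA_Nf|\big\|_2\ll\sum_s\|g_s\|_2/Z_l(s),
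\]
with a constant independent of $l$. The spectral measure of $f$ gives no mass to the rationals, so the right hand side tends to $0$ as $l\to\infty$, by \eqref{eq:linexp} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In (i), necessity follows by considering finite rotations. Conversely, the condition gives convergence for eigenfunctions with eigenvalue $e(\xi)$, $\xi\in\QQ$. These and the functions with $f_\rat=0$ span a dense subspace of $L^r(\mu)$, so Theorem \ref{thm:A} gives sufficiency. Since $S(N)\ll N$, the same argument applies to \eqref{eq:dense}. If $a$ is arid, then $\sum_n|a(n)|/(n+1)<\infty$, so \eqref{eq:dense} tends to $0$ a.e.\ by Kronecker's lemma.

For (ii), by the same argument and periodicity, it suffices to find $\ell$ such that $S(k^L)^{-1}\sum_{n<k^L}a(n)e(n\xi)$ converges along $L\in\ell\NN$ for all $\xi\in\QQ$. By \eqref{eq:linexp} we may assume $Bk^j\xi\in\ZZ$ for some $j$. Let $\widetilde M$ be the matrix of the automaton which also records the residue modulo $B$ of the number read so far. Then the sum equals $v\widetilde M^{L-j}z$ for vectors $v,z$ independent of $L$. The matrix $\widetilde M$ is non-negative with spectral radius $\lambda$, so there is $\ell$ such that all its eigenvalues of modulus $\lambda$ have $\ell$-th power $\lambda^\ell$. Along $L\in\ell\NN$ the sum is therefore $\lambda^L(P(L)+o(1))$ for a polynomial $P$, and $\deg P\le h$ by Lemma \ref{lem:growth}. The same holds for $S(k^L)$, with degree exactly $h$. Hence the ratio converges.
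\end{proof}

\section{Preliminaries}\label{sec:prelim}

We reach exponents close to $1$ by the bootstrap argument of Duoandikoetxea and Rubio de Francia \cite{DR}. For $1<q\le\infty$ put $q^\flat=2q/(q+1)$, with $\infty^\flat=2$. We say that $r$ is a \emph{successor} of $q$ if $r=2$ or $q^\flat<r<2$. A property of exponents which holds for $\infty$ and passes to successors holds on all of $(1,2]$.

\begin{lemma}\label{lem:boot}
If $m_n$ is dominated by a positive multiplier $m_n^+$ for each $n$, then $\fV_{q^\flat}(m_n)\le\fM_q(m_n^+)$.
\end{lemma}

\begin{proof}
The map $(f_n)\mapsto(m_nf_n)$ has norm at most $\fM_q(m_n^+)$ on $\ell^q(\ZZ;\ell^\infty)$, and at most $\sup_nm_n^+(0)\le\fM_q(m_n^+)$ on $\ell^1(\ZZ;\ell^1)$. Interpolate halfway.
\end{proof}

The next lemma applies Rota's dilation \cite{Rot} in the manner of Stein \cite{Ste}.

\begin{lemma}\label{lem:rota}
Let $Q_n$ be even positive multipliers with $Q_n(0)=1$. Put $P_n=\prod_{j<n}Q_j^2$ and $D_n=P_n-P_{n+1}$. For $1<r<\infty$, $g\in\NN_0$ and any multipliers $b_n$,
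\[
\fS_r(D_n^2P_n^gb_n)\le C_{r,g}\fV_r(b_n).
\]
\end{lemma}

\begin{proof}
Let $X_0$ be distributed according to counting measure on $\ZZ$, and let the steps $X_{n+1}-X_n$ be independent, with laws given by the coefficients of $Q_n$. Let $\mathsf E_n$ be the conditional expectation given $X_n,X_{n+1},\dots$, and let $\mathsf E$ be the conditional expectation given $X_0$. Identify $f$ with $f(X_0)$. Then $\mathsf E_nf=(Q_0\cdots Q_{n-1}f)(X_n)$, so $P_n=\mathsf E\mathsf E_n$ and $D_n=\mathsf E(\mathsf E_n-\mathsf E_{n+1})$.

The $\mathsf E_n$ come from a decreasing sequence of $\sigma$-finite $\sigma$-algebras, and $\mathsf E$ is a positive contraction. Burkholder's square function inequality gives $\|(D_nf)\|_{\ell^r(\ell^2)}\ll\|f\|_r$. Stein's inequality $\|(\mathsf E_nf_n)\|_{L^r(\ell^2)}\ll\|(f_n)\|_{L^r(\ell^2)}$, see \cite[Ch.~IV]{Ste}, gives $\fV_r(P_n)\ll1$. The inequalities of Doob, Burkholder and Stein together give
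\[
\Big\|\sup_N\Big|\sum_{n<N}D_nf_n\Big|\Big\|_r\ll\|(f_n)\|_{\ell^r(\ell^2)}.
\]
Take $f_n=P_n^gb_nD_nf$.
\end{proof}

Finally, we quote the multiplier theorem of Ionescu and Wainger \cite[Thm.~1.5]{IW}.

\begin{theorem}\label{thm:IW}
Let $0<\varrho<1$. For every sufficiently large integer $H$ there is a $1$-periodic set $\cR\subset\QQ$ with the following properties. It contains all fractions with denominator at most $H$, and its elements have denominators at most $\exp(H^\varrho)$. Let $\phi$ be supported in $|\theta|\le\frac12\exp(-H^{2\varrho})$, and suppose that it is a Fourier multiplier on $L^q(\RR)$ of norm at most $C_q$ for all $1<q<\infty$. Then for $1<r<\infty$ the function $\sum_{\xi\in\cR}\phi(\theta-\xi)$ is a Fourier multiplier on $\ell^r(\ZZ)$ of norm $O((\log H)^{2/\varrho+1})$, with a constant depending only on $r$, $\varrho$ and the $C_q$.
\end{theorem}

\section{Exponential sums}\label{sec:exp}

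In this section we prove Proposition \ref{prop:exp}. Group the elements of $W_L(s)$ according to the sequence of states which they visit. Each group is a \emph{box} $\{\sum_{j<L}\epsilon_jk^j:\epsilon_j\in\cD_j\}$ with $\cD_j\subset[k]$. The final state and the number $\nu$ are constant on a box, and by \eqref{eq:two} at most $\nu$ of the sets $\cD_j$ are singletons.

Suppose that the average of a phase over each box is $O(\exp(C\nu)\eta)$, where $0<\eta\le1$. Since its modulus is at most $1$, it is also $O(\exp(c_0\nu)\eta^c)$ for some $c>0$. By \eqref{eq:growth}, the whole sum is then $O(Z_L(s)\eta^c)$. So it suffices to consider a uniformly random element $n$ of one box, and we may lose a factor $\exp(C\nu)$. The digits $\epsilon_j$ of $n$ are independent.

Fix $g$ such that $b=Bk^g$ is a multiple of $k!$. The difference of any two distinct digits divides $b$, so
\begin{equation}\label{eq:digit}
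|\EE e(\epsilon_j\beta)|\le\exp(-c\|b\beta\|^2)\qquad(\beta\in\RR,\ |\cD_j|\ge2).
\end{equation}
Multiplying these bounds with $\beta=k^j\theta$ proves \eqref{eq:linexp}.

We turn to \eqref{eq:weyl}. For monomials and two fixed digits it is due to Green \cite[Prop.~2.1]{Gre}. Step 1 below is his decoupling argument, while Step 2 uses positivity in place of his sumset and energy estimates.

Let $p_d$ be the leading coefficient of $p$, and put $G=k^d$ and $C_1=d!\,p_db^dk^{d(d-1)/2}$. We may assume that $H$ is large. Let $Y=G^l$ be the largest power of $G$ with $C_1(GY)^d\le H$, so that $Y\gg H^{1/d}$. Since $\fm(H,L)\ne\emptyset$, we have $H<k^{dL}$, and hence $l\le\lfloor L/d\rfloor$. Let $\sigma=|\EE e(p(x+n)\theta)|$.

\smallskip
\textit{Step 1: Decoupling.} Choose integers $0\le v_1,\dots,v_d\le\lfloor L/d\rfloor-l$. Their sum $v$ can be any integer from $0$ to $v_*=d(\lfloor L/d\rfloor-l)$. For $1\le i\le d$, let $x_i$ be the part of $n$ coming from the digits in positions $i-1+d(v_i+j)$, $j<l$. These sets of positions are disjoint. With the other digits fixed, $p(x+n)$ equals $d!\,p_dx_1\cdots x_d$ plus terms each of which omits some $x_i$. Applying the Cauchy--Schwarz inequality $d$ times, we get
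\[
\sigma^{2^d}\le\EE e\Big(d!\,p_d\theta\prod_i(x_i-x_i')\Big)=\EE e(b^{-d}C_1G^v\theta z_1\cdots z_d).
\]
Here $x_i'$ is an independent copy of $x_i$, and $x_i-x_i'=k^{i-1}G^{v_i}z_i$. By \eqref{eq:digit},
\[
0\le\EE e(z_i\beta)\le\exp\Big(\nu-c\sum_{j<l}\|bG^j\beta\|^2\Big).
\]

\textit{Step 2: Filling in the digits.} Let $y=\sum_{j<l}(\omega_j-\omega_j')G^j$, with $\omega_j,\omega_j'$ independent and uniform in $[G]$. Thus $y$ is the difference of two independent uniform elements of $[Y]$. Fix $0<\e<1$ with $(1+\e G)^d\le G^{1/12}$. Let $\zeta$ be obtained from $y$ by deleting each summand independently with probability $\e$. Then
\[
\EE e(\zeta\beta)=\prod_{j<l}\Big(\e+(1-\e)\big|\EE e(\omega_jG^j\beta)\big|^2\Big)\ge\exp\Big(-C\sum_{j<l}\|G^j\beta\|^2\Big).
\]
Hence $(\exp(-\nu)\EE e(z_i\beta))^{C'}\le\EE e(b\zeta\beta)$ for all $\beta$ and a constant $C'\ge1$. By Jensen's inequality we may replace the $z_i$, one at a time, by independent copies $b\zeta_i$ of $b\zeta$. This gives
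\[
(\exp(-d\nu)\sigma)^{C}\le\EE e(C_1G^v\theta\zeta_1\cdots\zeta_d).
\]
Since $\omega_j=\omega_j'$ with probability $1/G$, the law of $\zeta$ is at most $(1+\e G)^l$ times the law of $y$. We use this to replace the $\zeta_i$, one at a time, by independent copies $y_i$ of $y$. This is legitimate because $d\ge2$: averaging first over one of the other variables makes the integrand non-negative. Thus
\begin{equation}\label{eq:filled}
(\exp(-d\nu)\sigma)^{C}\le Y^{1/12}I(C_1G^v\theta),\qquad I(\beta)=\EE e(\beta y_1\cdots y_d).
\end{equation}

\textit{Step 3: Rational approximation.} By \eqref{eq:filled}, we are done if $I(C_1G^v\theta)\le Y^{-1/6}$ for some $0\le v\le v_*$. Suppose that there is no such $v$.

Given $\beta$, choose by Dirichlet's theorem a fraction $\xi$ with denominator $q\le Y$ and $|\beta-\xi|\le1/(qY)$. The product $y_2\cdots y_d$ vanishes with probability $O(1/Y)$. By the divisor bound, it takes any other value with probability at most $Y^{1-d+o(1)}$. As in the usual proof of Weyl's inequality, the sum of $\min(Y,\|t\beta\|^{-1})$ over $q$ consecutive integers $t$ is $O(Y+q\log q)$. Therefore
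\[
I(\beta)\ll\frac1Y+Y^{-d+o(1)}\sum_{|t|\le Y^{d-1}}\min(Y,\|t\beta\|^{-1})\ll\frac{Y^{o(1)}}q.
\]
So for each $0\le v\le v_*$ there is a fraction $\xi_v$ with denominator at most $Y^{1/4}$ and $|C_1G^v\theta-\xi_v|\le1/Y$. Then $|G\xi_v-\xi_{v+1}|\le(G+1)/Y<Y^{-1/2}$, which forces $\xi_{v+1}=G\xi_v$. It follows that
\[
|\theta-\xi_0/C_1|\le G^{-v_*}\le(GY)^dk^{-dL}\le Hk^{-dL}.
\]
The denominator of $\xi_0/C_1$ is at most $H$, which contradicts $\theta\in\fm(H,L)$. \qed

\section{Linear averages}\label{sec:linear}

We derive Proposition \ref{prop:linear} from the following criterion.

\begin{proposition}\label{prop:criterion}
Let $0\le L_0<L_1<\cdots$ be integers, let $c,\Lambda>0$ and $1<q\le\infty$. Suppose that multipliers $\Delta_n$, $n\ge0$, satisfy:
\begin{enumerate}
\item[(a)] $|\Delta_n(\theta)|\le\Lambda\exp(-c\Psi_{L_n}(\theta))$ for all $\theta$;
\item[(b)] $|\Delta_n(\theta)|\le\Lambda\exp(-cl)$ if $1\le l\le n$ and $\theta$ is quiet on $[L_{n-l},L_{n+l})$;
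\item[(c)] $\fV_{q^\flat}(\Delta_n)\le\Lambda$.
\end{enumerate}
Then $\fS_r(\Delta_n)\le C_{k,c,q,r}\Lambda$ for every successor $r$ of $q$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:linear}, assuming Proposition \ref{prop:criterion}]
Put $V_L^s(\theta)=\sum_{n\in W_L(s)}e(n\theta)$. We show that for every state $s$ and every $0<\e\le1$,
\begin{equation}\label{eq:shifted}
\fM_r\big(Z_L^{-1}e(wk^L\theta)V_L^s\big)\ll_\e\Lambda:=(w+1)^\e\qquad(w\in\NN_0).
\end{equation}
The case $s=s_0$, $w=0$ implies the proposition. The bound holds for $r=\infty$ by Lemma \ref{lem:growth}. So we assume it for an exponent $q$ and prove it for a successor $r$. Constants may depend on $\e$, but not on $w$.

\smallskip
\textit{Step 1: Reduction to a dominant component.} Cut each path from $s$ when it first meets a dominant component. For some $\lambda_1<\lambda$, there are $O(\lambda_1^j)$ possible initial segments of length $j$. If such a segment reads $x<k^j$ and ends at $t$, its contribution to $e(wk^L\theta)V_L^s$ is $e((wk^j+x)k^{L-j}\theta)V_{L-j}^t$. The $O(\lambda_1^L)$ paths which meet no dominant component contribute $O(1)$ to \eqref{eq:shifted}. Now $Z_{L-j}/Z_L\le\lambda^{-j}$, and $\sum_j(k^\e\lambda_1/\lambda)^j<\infty$ for small $\e$. So it suffices to treat the states of a dominant component $\cC$.

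Let $(v_s)_{s\in\cC}$ be a positive left eigenvector, with eigenvalue $\lambda$, of the block of $M$ on $\cC$. Fix $\beta\in[B]$. Since $B$ is coprime to $k$, exactly one of the numbers $n+jk^L$, $w\le j<w+B$, is congruent to $\beta$ modulo $B$. Call it $\pi_L(n)$, and put
\[
U_L(\theta)=\lambda^{-L}\sum_{s\in\cC}v_s\sum_{n\in W_L(s)}e(\pi_L(n)\theta).
\]
The sum of these multipliers over $\beta$ dominates $v_s\lambda^{-L}e(wk^L\theta)V_L^s$ for $s\in\cC$. Hence it suffices to prove $\fM_r((L+1)^{-h}U_L)\ll\Lambda$.

We record three facts. First, \eqref{eq:shifted} for the exponent $q$ and the shifts $w,\dots,w+B-1$ gives
\begin{equation}\label{eq:Uq}
\fM_q((L+1)^{-h}U_L)\ll\Lambda.
\end{equation}
Second, $e((\pi_L(n)-n)\theta)$ is $B$-periodic in $n$, and $\Psi_L$ is $1/B$-periodic. Expanding the former in characters and using \eqref{eq:linexp}, we get
\begin{equation}\label{eq:Udecay}
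|U_L(\theta)|\ll(L+1)^h\exp(-c\Psi_L(\theta)).
\end{equation}
Third, let $J\le L\le J'$ and $n<k^L$. Then $\pi_L(n)-\pi_J(n\bmod k^J)$ is a multiple of $Bk^J$ of size $O((w+1)k^L)$. If $\theta$ is quiet on $[J,J')$, then \eqref{eq:quiet} gives
\begin{equation}\label{eq:freeze}
\big|e(\pi_L(n)\theta)-e(\pi_J(n\bmod k^J)\theta)\big|\ll\min\big(1,(w+1)k^{L-J'}\big)\le\Lambda k^{-\e(J'-L)}.
\end{equation}

\textit{Step 2: Reduction to $L=2^n$.} Let $U'_{L+1}$ be the part of $U_{L+1}$ coming from the paths whose first edge lies within $\cC$, and put $\Gamma_L=U'_{L+1}-U_L$. Let $\Delta_0=0$ and $\Delta_L=2^{-nh}\Gamma_L$ for $2^n\le L<2^{n+1}$. We check the hypotheses of Proposition \ref{prop:criterion} with $L_j=j$.

The bound \eqref{eq:Udecay} holds for $U'_{L+1}$ as well, by the same proof with the first digit fixed. This gives (a). If we replace $\pi_{L+1}(n)$ by $\pi_L(n\bmod k^L)$ in $U'_{L+1}$, we obtain exactly $U_L$, because $\sum_{s\in\cC}v_sM_{st}=\lambda v_t$ for $t\in\cC$. So \eqref{eq:freeze} gives (b). Finally, $\Gamma_L$ is dominated by $U_{L+1}+U_L$, so \eqref{eq:Uq} and Lemma \ref{lem:boot} give (c). Thus $\fS_r(\Delta_L)\ll\Lambda$.

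The multipliers $U_{j+1}-U'_{j+1}$ are positive. Hence for $f\ge0$ and $2^n\le L<2^{n+1}$,
\[
0\le2^{-nh}U_Lf\le2^{-nh}U_{2^{n+1}}f-\sum_{L\le j<2^{n+1}}\Delta_jf.
\]
It remains to prove $\fM_r(2^{-nh}U_{2^n})\ll\Lambda$.

\smallskip
\textit{Step 3: The case $L=2^n$.} We apply Proposition \ref{prop:criterion} again, with $L_n=2^n$ and
\[
\Delta_n=2^{-(n+1)h}U_{2^{n+1}}-2^{-nh}U_{2^n}.
\]
Conditions (a) and (c) follow as before, and (b) is trivial for $l=1$. Let $2\le l\le n$ and $J=2^{n-l}$, and let $\theta$ be quiet on $[J,2^{n+l})$. For $L\ge J$ put
\[
\Phi(L)=\lambda^{-L}\sum_{s\in\cC}v_s\sum_{x\in W_L(s)}e(\pi_J(x\bmod k^J)\theta).
\]
By \eqref{eq:freeze}, $U_L(\theta)=\Phi(L)+O(\Lambda L^hk^{-\e l})$ for $L\in\{2^n,2^{n+1}\}$.

Extending $v$ by zero, we have $\Phi(L)=v(M/\lambda)^{L-J}z$ for a vector $z=O(J^h)$ independent of $L$. By \eqref{eq:two}, $\lambda$ is the only eigenvalue of $M$ of modulus $\lambda$. Hence $\Phi(L)=P(L)+O(J^h\rho^{L-J})$ for a polynomial $P$ and a constant $\rho<1$. Lemma \ref{lem:growth} gives $|\Phi(L)|\ll L^h$, and so $|P(L)|\ll L^h$, for all $L\ge J$. Thus $J^{-h}P(Jx)$ has degree at most $h$ and is $O(1)$ at $x=1,\dots,h+1$, so its coefficients are $O(1)$. It follows that $L^{-h}\Phi(L)=\alpha+O(J/L)$, with $\alpha$ independent of $L$. Therefore $|\Delta_n(\theta)|\ll2^{-l}+\Lambda k^{-\e l}$, which is (b). The partial sums of the $\Delta_n$ telescope, and the proof is complete.
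\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
We may assume $\Lambda=1$. Fix a large integer $A$, on which constants may depend. For each $l\in\NN$ we construct multipliers $R_{l,n}$, equal to $1$ for $n<l$, such that
\begin{gather}
\fS_\sigma(R_{l,n}b_n)\ll l^6\,\fV_\sigma(b_n)\quad\text{for all multipliers $b_n$ and $1<\sigma<\infty$},\label{eq:R1}\\
\sup_n\|(1-R_{l,n})\Delta_n\|_\infty\ll l^{-A}.\label{eq:R2}
\end{gather}

Put $t=l^{-3}$ and $\kappa=t(2-t)$. Let $Q_n=1$ for $n<l$, and for $n\ge l$ let
\[
\gamma_n=\exp\big(-l(\Psi_{L_{n+l}}-\Psi_{L_{n-l}})\big),\qquad Q_n=1-t(1-\gamma_n).
\]
These are even positive multipliers equal to $1$ at $0$, because $-\sin^2x=(\cos2x-1)/2$. With $P_n,D_n$ as in Lemma \ref{lem:rota}, define for $n\ge l$
\[
R_{l,n}=\kappa^{-2}(1-Q_n^2)^2\big(1-(1-P_n)^A\big)^2.
\]
Since $D_n=P_n(1-Q_n^2)$, this is $\kappa^{-2}D_n^2$ times a fixed polynomial in $P_n$. Lemma \ref{lem:rota}, and the triangle inequality for the terms $n<l$, give \eqref{eq:R1}.

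For $n\ge l$ we have $1-\gamma_n\le(1-Q_n^2)/\kappa\le1$, and so
\[
0\le1-R_{l,n}\le2\gamma_n+2(1-P_n)^A.
\]
If $\theta$ is not quiet on $[L_{n-l},L_{n+l})$, then $\gamma_n(\theta)\le\exp(-l\sin^2\frac{\pi}{2k})$. Together with (a) and (b), this shows that $\gamma_n|\Delta_n|\ll l^{-A}$ everywhere. Next, use $1-\gamma_j\le1$ for $j>n-l$, and $1-\gamma_j\le l(\Psi_{L_{j+l}}-\Psi_{L_{j-l}})$ for $j\le n-l$. We obtain
\[
1-P_n\le2t\sum_{l\le j<n}(1-\gamma_j)\le2t(l+2l^2\Psi_{L_n})\le4(1+\Psi_{L_n})/l.
\]
By (a), $(1-P_n)^A|\Delta_n|\ll l^{-A}$. This proves \eqref{eq:R2}.

Now write $\Delta_n=R_{1,n}\Delta_n+\sum_{l}\Delta_{l,n}$, where $l$ runs over $1,2,4,\dots$ and
\[
\Delta_{l,n}=(R_{2l,n}-R_{l,n})\Delta_n=R_{2l,n}(1-R_{l,n})\Delta_n-R_{l,n}(1-R_{2l,n})\Delta_n.
\]
The sum is finite for each $n$. The first expression, with \eqref{eq:R1} and (c), gives $\fS_{q^\flat}(\Delta_{l,n})\ll l^6$. The second, with \eqref{eq:R1} and \eqref{eq:R2}, gives $\fS_2(\Delta_{l,n})\ll l^{6-A}$. If $A$ is large enough, interpolation yields $\fS_r(\Delta_{l,n})\ll1/l$. Similarly $\fS_r(R_{1,n}\Delta_n)\ll1$, and it remains to sum over $l$.
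\end{proof}

\section{Polynomial averages}\label{sec:poly}

In this section we prove Proposition \ref{prop:poly}. Following Mirek \cite{Mir}, we use Theorem \ref{thm:IW} as a Littlewood--Paley theory. The values of $m_L$ at a rational point need not converge as $L\to\infty$. As a substitute, we show that near the rationals $m_L$ is close to a linear combination of boundedly many multipliers independent of $L$.

Fix a large integer $A$. Implicit constants may depend on $A$ and $u$, but the exponent $c$ from Proposition \ref{prop:exp} does not. The letter $l$ denotes a power of $2$ which is large in terms of $A$. Let $\cR_l$ be the set from Theorem \ref{thm:IW} with $H=l^A$ and $\varrho=1/(4A)$. Its denominators are at most $\exp(l^{1/4})$, so they divide $Q=\lfloor\exp(l^{1/4})\rfloor!$. Fix a smooth $\chi$ with $1_{[-1/4,1/4]}\le\chi\le1_{[-1/2,1/2]}$, let $G=k^d$, and put
\[
\Pi_{l,j}(\theta)=\sum_{\xi\in\cR_l}\chi(G^j(\theta-\xi)),\qquad\nabla_{l,j}=\Pi_{l,j}-\Pi_{l,j+1}\qquad(j\ge l).
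\]
The summands in $\Pi_{l,j}$ have disjoint supports, and each $\theta$ lies in the support of $\nabla_{l,j}$ for $O(1)$ values of $j$. The following estimate is of a standard kind.

\begin{lemma}\label{lem:LP}
For $1<r<\infty$ and $f\in\ell^r(\ZZ)$,
\[
\Big\|\Big(\sum_{j\ge l}|\nabla_{l,j}f|^2\Big)^{1/2}\Big\|_r+\Big\|\sup_{j\ge l}|\Pi_{l,j}f|\Big\|_r\ll l\|f\|_r.
\]
\end{lemma}

\begin{proof}
By Mikhlin's theorem and Theorem \ref{thm:IW}, each $\Pi_{l,j}$, and each finite sum $\sum_j\epsilon_j\nabla_{l,j}$ with $|\epsilon_j|\le1$, has norm $(\log l)^{O(1)}$ on $\ell^r$. By Khintchine's inequality, the same bound holds for the square function of the sums $\sum_{j\in I}\nabla_{l,j}f$ over any family of disjoint intervals $I\subset[l,\infty)$. This includes the first assertion.

Let $j_0=l+\lceil\log_2Q\rceil$, so that $\log j_0\ll l^{1/4}$. For $j\le j_0$, split $[l,j)$ according to the binary expansion of $j-l$. This bounds the supremum over $j\le j_0$ by $|\Pi_{l,l}f|$ plus $O(l^{1/4})$ square functions as above. For $j>j_0$ we have
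\[
\Pi_{l,j}(\theta)=\Pi_{l,j_0}(\theta)\sum_{x\in\ZZ}\chi(G^j(\theta-x/Q)).
\]
The coefficients of the last sum are supported on $n\in Q\ZZ$, where they are $O(QG^{-j}(1+|n|/G^j)^{-2})$. The Hardy--Littlewood maximal inequality on the cosets of $Q\ZZ$ finishes the proof.
\end{proof}

For a state $s$, $\beta\in[B]$ and $L\ge2l$, define
\begin{align*}
\sigma_{s,\beta}(\theta)&=Z_l^{-1}\sum_{n\in W_l(s)}\tau(\delta_l(s,n))e(p(\beta k^l+n)\theta),\\
c_{L,s,\beta}&=Z_lZ_L^{-1}\,\big|\{x\in\cN_s\cap[uk^{L-l}]:x\equiv\beta\bmod B\}\big|,
\end{align*}
and put $\widetilde m_L=\sum_{s,\beta}c_{L,s,\beta}\sigma_{s,\beta}$. By Lemma \ref{lem:growth}, $c_{L,s,\beta}\ll Z_lZ_{L-l}/Z_L\ll l^h$.

\begin{lemma}\label{lem:approx}
Let $l'\in\{l,2l\}$ and $1<r<\infty$. With the supremum taken over $L\ge2l$,
\[
\fM_r\big((m_L-\widetilde m_L)\Pi_{l',L+l}\big)\ll\exp(-l^{1/2}).
\]
\end{lemma}

\begin{proof}
Note that $\widetilde m_L$ is obtained from $m_L$ by replacing each $p(xk^l+n)$, $n<k^l$, with $p((x\bmod B)k^l+n)$. Let $\xi\in\cR_{l'}$ have denominator $q\le\exp((2l)^{1/4})$. Expand $n\mapsto e(p(n)\xi)$ in the characters $e(n\eta)$, $\eta\in q^{-1}\ZZ/\ZZ$; the coefficients have modulus at most $1$. If $Bk^l\eta\in\ZZ$, then $\eta$ contributes equally to $m_L(\xi)$ and $\widetilde m_L(\xi)$. Otherwise $\|Bk^j\eta\|\ge1/q$ for all $j\le l$. By \eqref{eq:quiet}, $\eta$ is then not quiet on any subinterval of $[0,l)$ of length greater than $\log_kq$, so $\Psi_l(\eta)\gg l^{3/4}$. Applying \eqref{eq:linexp} to the last $l$ digits and summing over $\eta$, we obtain
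\[
|m_L(\xi)-\widetilde m_L(\xi)|\ll\exp(-l^{2/3}).
\]

Write $m_L-\widetilde m_L=\sum_yb_ye(y\theta)$. Here $|y|\ll G^L$ and $\sum_y|b_y|\ll l^h$. Let $j=L+l$. The class of $\xi$ modulo $1$ contributes to the $n$-th coefficient of $(m_L-\widetilde m_L)\Pi_{l',j}$ the amount
\[
G^{-j}\sum_yb_ye((y-n)\xi)\,\widehat\chi\Big(\frac{n-y}{G^j}\Big)\ll\frac{\exp(-l^{2/3})+l^hG^{-l}}{G^j(1+|n|/G^j)^2},
\]
where we replaced $\widehat\chi((n-y)/G^j)$ by $\widehat\chi(n/G^j)$ using the mean value theorem. There are at most $\exp(2(2l)^{1/4})$ classes, and the Hardy--Littlewood inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Put $E_{l,L}=m_L\Pi_{l,L-l}$ if $L\ge2l$, and $E_{l,L}=m_L$ otherwise. All maximal functions below are taken over $L$. For $L\ge2l$ we have $\Pi_{l,L-l}=1$ outside $\fm(l^A,L)$. Also, $Z_Lm_L$ is a sum of at most $u$ sums of the type \eqref{eq:weyl}. Hence
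\begin{equation}\label{eq:minor}
\|m_L-E_{l,L}\|_\infty\ll l^{-cA}.
\end{equation}

\textit{Estimate in $\ell^{q^\flat}$.} Let $m_L^+$ be defined as $m_L$ with $|a|$ in place of $a$. We claim that if $\fM_q(m_L^+)<\infty$, then
\begin{equation}\label{eq:Eq}
\fM_{q^\flat}(E_{l,L})\ll l^{h+2}.
\end{equation}
The terms $L<2l$ contribute $O(l)$. For $L\ge2l$ write
\[
E_{l,L}=\sum_{-l\le i<l}m_L\nabla_{l,L+i}+\sum_{s,\beta}c_{L,s,\beta}\Pi_{l,L+l}\sigma_{s,\beta}+(m_L-\widetilde m_L)\Pi_{l,L+l}.
\]
For each $i$, bound the supremum over $L$ by the square function. By Lemmas \ref{lem:boot} and \ref{lem:LP}, the first sum contributes $O(l^2)$. The $\sigma_{s,\beta}$ are independent of $L$ and have norm $O(1)$, so the second sum contributes $O(l^{h+1})$ by Lemma \ref{lem:LP}. The last term is covered by Lemma \ref{lem:approx}.

\smallskip
\textit{Estimate in $\ell^2$.} We claim that
\begin{equation}\label{eq:E2}
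\fM_2(E_{2l,L}-E_{l,L})\ll l^{h+1-cA}.
\end{equation}
The terms $L<4l$ are covered by \eqref{eq:minor}. For $L\ge4l$ put $\Omega_L=\Pi_{2l,L+l}-\Pi_{l,L+l}$. This is supported within $G^{-L}$ of fractions with denominators in $(l^A,\exp((2l)^{1/4})]$. Such a fraction is at distance at least $l^{-A}\exp(-(2l)^{1/4})$ from every fraction with denominator at most $l^A$. So $\Omega_L$ is supported in $\fm(l^A,l)\subset\fm(l^A,L)$. By \eqref{eq:weyl} and \eqref{eq:minor}, the multiplier
\[
E_{2l,L}-E_{l,L}-m_L\Omega_L=m_L\Big(\sum_{-2l\le i<l}\nabla_{2l,L+i}-\sum_{-l\le i<l}\nabla_{l,L+i}\Big)
\]
is $O(l^{-cA})$. At each $\theta$ it is nonzero for $O(l)$ values of $L$, so by Plancherel's theorem it contributes $O(l^{1/2-cA})$. By Lemma \ref{lem:approx}, it remains to consider
\[
\widetilde m_L\Omega_Lf=\sum_{s,\beta}c_{L,s,\beta}\,\Omega_Lf_{s,\beta},
\]
where $f_{s,\beta}$ is obtained by applying to $f$ the $\ell^2$ Fourier multiplier $1_{\fm(l^A,l)}\sigma_{s,\beta}$. By \eqref{eq:weyl}, $\|f_{s,\beta}\|_2\ll l^{-cA}\|f\|_2$. Lemma \ref{lem:LP} now gives \eqref{eq:E2}.

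\smallskip
\textit{Maximal inequality.} Suppose that $\fM_q(m_L^+)<\infty$, as is the case for $q=\infty$, and let $r$ be a successor of $q$. For $A$ large enough, interpolation of \eqref{eq:Eq} and \eqref{eq:E2} gives $\fM_r(E_{2l,L}-E_{l,L})\ll1/l$. Summing over $l,2l,4l,\dots$, we get
\begin{equation}\label{eq:tail}
\fM_r(m_L-E_{l,L})\ll1/l.
\end{equation}
Also $\fM_r(E_{l,L})<\infty$, by \eqref{eq:Eq} for $q$ and for $\infty$. Hence $\fM_r(m_L)<\infty$. The same argument applies to $|a|$, so the hypothesis $\fM_q(m_L^+)<\infty$ passes to successors. This proves the maximal inequality for all $1<r\le2$.

\smallskip
\textit{Convergence.} Let $f\in L^2(\mu)$ with $f_\rat=0$, and fix $l$. By the mean ergodic theorem, $f$ is an $L^2$ limit of functions $g-T^Qg$ with $g$ bounded. Since $Q\cR_l\subset\ZZ$, the $\ell^1$ norm of the coefficients of $(1-e(Q\theta))\Pi_{l,j}$ is $O_l(G^{-j})$. Thus $E_{l,L}(g-T^Qg)\to0$ uniformly as $L\to\infty$. As $\fM_2(E_{l,L})<\infty$, it follows that $E_{l,L}f\to0$ a.e. Now \eqref{eq:tail} gives $\|\limsup_L|m_Lf|\|_2\ll\|f\|_2/l$, and we let $l\to\infty$.
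\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
If $a$ has finite support, any small irrational $\theta$ will do. Suppose that the support is infinite. By Lemma \ref{lem:growth}, $\lambda=1$, so each component is a cycle or a single state without a loop. Sort the paths by the edges which they use to pass between components. We find that, up to a finite set, the support of $a$ is a finite disjoint union of families of integers with expansions
\[
u_0v_1^{l_1}u_1\cdots v_g^{l_g}u_g\qquad(l_1,\dots,l_g\in\NN_0).
\]
Here $g\ge1$, the words $v_i$ are nonempty, and different exponents give different integers. Such a family has $\asymp(\log N)^g$ elements below $N$, and $O_j((\log N)^{g-1})$ of them have $l_g<j$.

If $l_g\ge j$, then the integer is congruent modulo $k^j$ to the $k$-adic integer $\cdots v_gv_gu_g$, which is a rational number with denominator coprime to $k$. Let $Q$ be the $d$-th power of the product of these finitely many denominators. Then there is a constant $C$ such that for every $j$,
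\begin{equation}\label{eq:arid}
\|Qp(n)k^{-j}\|\le Ck^{-j}
\end{equation}
for all but $o(S(N))$ elements $n<N$ of the support of $a$.

Choose $j_1\ge1$ with $Ck^{-j_1}\le1/100$. Given $j_1,\dots,j_i$, choose $N_i\ge i$ such that the $n<N_i$ satisfying \eqref{eq:arid} for all of $j_1,\dots,j_i$ carry at least $9/10$ of $S(N_i)$. Then choose $j_{i+1}\ge2j_i$ with $Qp(n)k^{-j_{i+1}}\le1/100$ for all $n<N_i$. The number $\theta=Q\sum_ik^{-j_i}$ is irrational, and $\|p(n)\theta\|\le1/25$ for the above $n$. So the average at each $N_i$ has real part at least $1/2$.
\end{proof}

The next construction uses the mass of a function again, at a later time, to help a delayed copy of the same function. This idea goes back to Ornstein \cite{Orn}, see also Tao \cite{Tao}, and a similar mechanism underlies \cite{BM,LaV}.

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Let $\cC$ be the support of $a$, and let $\mu_L$ be the uniform probability measure on $\cC\cap[4^L]$. If the maximal function were a.e.\ finite for all $f\in L^1(\mu)$, then it would be of weak type $(1,1)$ by Sawyer's theorem \cite{Saw}. By Rokhlin's lemma and a reflection, so would be $f\mapsto\sup_L|\mu_L*f|$ on $\ZZ$. We show that this is false.

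For each $m\in\NN$ we construct $N=4^n$ and non-negative functions $f,W$ supported on $[N]$. Put $F=\mu_n*f$, which is supported on $[2N]$, and $\bar F(x)=F(x)+F(x+N)$ for $x\in[N]$. With averages taken over $[N]$, we require
\[
W\le\max_{0\le L\le n}\mu_L*f,\qquad\EE f=1,\qquad\EE\bar F^2\le8,\qquad\EE W\ge\frac m{16},\qquad\EE W^2\le m^2.
\]
By the Paley--Zygmund inequality, $W\ge m/32$ on at least $2^{-10}N$ points. For large $m$ this contradicts the weak type inequality.

For $m=1$ take $N=4$ and $f=W=1_{[4]}$. To pass from $m$ to $m+1$, let $N'=4N^2$. Write $x=x_1+Ny+4Nx_2$ with $x_1\in[N]$, $y\in[4]$ and $x_2\in\ZZ$. For $x\in[N']$ put
\begin{align*}
f'(x)&=f(x_1)1_{y\le1}+2^{n+1}1_{2\cC}(x_1)1_{y=2}f(x_2),\\
W'(x)&=W(x_1)1_{y\le1}+W(x_2)1_{y\ge2}+\tfrac12\bar F(x_1)1_{y=2}1_{x_2\ge N/2},
\end{align*}
where $2\cC$ is the set of integers with digits $0$ and $2$. Then $\EE f'=1$. The sum of the first two terms of $W'$ has the same distribution as $W$. The third has mean $1/16$ and mean square at most $1/4$. So both moment bounds hold for $W'$.

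For $L\le n$, $y\le1$ and $x\in[N']$ we have $\mu_L*f'(x)\ge\mu_L*f(x_1)$, which gives the required pointwise bound when $y\le1$. Next, $\mu_n*(2^n1_{2\cC\cap[N]})=1_{[N]}$. So for $0\le L\le n$ and all $x\in\ZZ$,
\begin{equation}\label{eq:late}
\mu_{n+1+L}*f'(x)=\Phi(x_1,y)\,(\mu_L*1_{[N]})(x_2)+1_{y\ge2}\,(\mu_L*f)(x_2),
\end{equation}
where
\[
\Phi(x_1,y)=F(x_1)w(y)+F(x_1+N)w(y-1),
\]
and $w$ takes the values $\frac12,1,\frac12$ at $0,1,2$ and vanishes elsewhere. We have $\Phi(x_1,2)\ge\frac12\bar F(x_1)$, and $\mu_L*1_{[N]}=1$ on $[N/2,N)$. This gives the pointwise bound when $y\ge2$.

Finally, \eqref{eq:late} with $L=n$ shows that $\bar F'(x)=\Phi(x_1,y)+1_{y\ge2}\bar F(x_2)$. Here $\EE\Phi=\frac12$. By the triangle inequality in the variable $y$, $\EE\Phi^2\le\frac38\EE\bar F^2\le3$. Hence $\EE(\bar F')^2\le3+2\cdot\frac12+\frac12\cdot8=8$, which completes the induction.
\end{proof}

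\end{document}
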